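\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hT}{{\widehat T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\bH}{\mathbb{H}}
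\newcommand{\bS}{\mathbb{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Cochar}{\operatorname{Cochar}}

\title[Nil-Hecke operators and flat connections]{Affine nil-Hecke operators and flat connections on equivariant symplectic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact connected Lie group $G$ with maximal torus $T$ act on a convex symplectic manifold. We construct an action of the affine nil-Hecke algebra of $G$ on $(S^1\times T)$-equivariant symplectic cohomology, over the integers, and prove that it commutes with a flat connection. This extends the flatness theorem of Liebenschutz-Jones from tori to all compact connected groups. It removes his assumptions on the fundamental group, on fixed points and on linearity at infinity, and it weakens his monotonicity assumption. It also gives an action of the quantised pure Coulomb branch algebra, as proposed by Gonz\'alez, Mak and Pomerleano. As an application, we prove the conjecture of Liebenschutz-Jones that the determinant of a shift operator is a product of characters of Reeb orbits.
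\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flat connections on equivariant symplectic cohomology}

When a torus $T$ acts on a convex symplectic manifold $M$, the torus $\hT=S^1\times T$ acts on the loop space of $M$, with the first factor rotating loops. The resulting equivariant symplectic cohomology $SH^*_\hT(M)$ carries two families of operators. The \emph{connection} differentiates the Novikov variables and generalises Seidel's $q$-connection \cite{Sei18}. The \emph{shift operators} translate the equivariant parameters and refine the Seidel maps \cite{Sei97}. Liebenschutz-Jones constructed both, and proved that all these operators commute \cite[Theorems~1.3 and~1.6]{LJ}. This is the Floer-theoretic counterpart of a theorem in quantum cohomology \cite{MO,Iri}.

His theorem assumes that $M$ is nonnegatively monotone and simply connected, that $T$ has a fixed point, and that the Hamiltonian of each circle in $T$ is a linear function of the radial coordinate at infinity. For noncompact $M$, the last condition forces $T$ to act through a single circle (Remark~\ref{rem:linear}). Toric negative line bundles are treated separately in \cite{LJ}, using Ritter's maximum principle \cite{Rit}.

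We allow any Hamiltonian action of a compact connected Lie group $G$ which preserves the contact form at infinity. We include all loops, contractible or not, and the coefficient ring $\Bbbk$ is any commutative ring. The one hypothesis that remains is the following.
\begin{itemize}
\item[(N)] There is a $G$-invariant compatible almost complex structure $J_0$, of contact type at infinity, such that no compatible structure which is $C^0$-close to $J_0$ and of contact type at infinity has a holomorphic sphere of negative Chern number.
\end{itemize}
Every nonnegatively monotone manifold satisfies (N). So does every Fano manifold with any invariant K\"ahler form, for example a flag manifold with a non-monotone form.

Let $T\subset G$ be a maximal torus, let $\cR=H^*(B\hT;\Bbbk)$, and let $z\in\cR$ be the loop rotation parameter. The Novikov ring $\Lambda$ is built from a list $L_1,\dots,L_l$ of $G$-equivariant line bundles, which may include representatives of any finitely many classes in $H^2_G(M;\Z)$. It has monomials $q^A$ for $A\in\Z^l$, and derivations $\partial_\alpha q^A=(\alpha\cdot A)q^A$ for $\alpha\in\Z^l$. Floer cohomology depends on a \emph{slope} $h$, which for us is a function on the contact manifold at infinity.

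\begin{theorem}[Flat connection]\label{thm:connection}
For each $\alpha\in\Z^l$ there is an $\cR$-linear map
\[
\nabla_\alpha:FH^*_\hT(M,h)\to FH^{*+2}_\hT(M,h)
\]
which satisfies $\nabla_\alpha(fx)=f\nabla_\alpha x+z(\partial_\alpha f)x$ for $f\in\Lambda$. On non-equivariant Floer cohomology it reduces to the quantum action of $\sum\alpha_ic_1(L_i)$. The maps $\nabla_\alpha$ commute with each other and with continuation maps, so they define a flat connection on $SH^*_\hT(M)$.
\end{theorem}

\subsection{Non-abelian shift operators}

For a torus, the shift operators and $\cR$ generate the algebra of difference operators $\cR\rtimes\Cochar(T)$. For general $G$, the corresponding algebra is the \emph{affine nil-Hecke algebra} $\bH$ of Kostant and Kumar \cite{KK}. It is generated by $\cR$, the extended affine Weyl group $\tW=\Cochar(T)\rtimes W$, and a divided difference operator for each affine root. Our main theorem is the following.

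\begin{theorem}[Flatness]\label{thm:main}
The $\cR$-module structure on $SH^*_\hT(M)$ extends to a $\Lambda$-linear action of $\bH$, in which cocharacters act by equivariant Floer Seidel maps. Every element of $\bH$ commutes with every $\nabla_\alpha$.

If the Hamiltonian of a cocharacter $\sigma$ has nonnegative slope, then its shift operator $\bS_\sigma$ is defined on each $FH^*_\hT(M,h)$. There it commutes with every $\nabla_\alpha$, and $\bS_\sigma\bS_{\sigma'}=\bS_{\sigma+\sigma'}$.
\end{theorem}

\begin{corollary}[Coulomb branch]\label{cor:coulomb}
For $\Bbbk=\Q$, the quantised pure Coulomb branch algebra $H_*^{S^1\times G}(\Omega G)$ acts on $SH^*_{S^1\times G}(M)$, and it commutes with the flat connection.
\end{corollary}

The closest earlier results are due to Gonz\'alez, Mak and Pomerleano. For \emph{closed monotone} $M$ and field coefficients, they constructed an action of $\bH$ on equivariant quantum cohomology which commutes with the connection in the direction of $[\omega]$ \cite{GMP22}. For convex $M$ with $c_1=0$, they constructed an action of the Coulomb branch algebra on $SH^*_G(M)$, \emph{without} loop rotation and hence without a connection. They proposed the loop-equivariant version as future work \cite[Introduction]{GMP23}. Corollary~\ref{cor:coulomb} supplies such an action, though we do not compare its limit at $z=0$ with their ring homomorphism. Non-abelian shift operators on the quantum cohomology of algebraic varieties are studied in \cite{CCCL}.

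Our proof has two ingredients. First, we express $\nabla_\alpha$ as intersection with a codimension-two cycle in a covering of the loop space. This viewpoint goes back to Givental \cite{Giv}, and the moving marked point that we use comes from \cite{Sei18,LJ}. We allow the defining data of the cycle to depend on the loop parameter. The whole loop group then permutes these data, so the clutching bundle argument of \cite{LJ} is no longer needed. Second, each defining relation of $\bH$ among the divided difference operators can be checked inside one \emph{compact} subgroup of the rotation-extended loop group. Lusztig used the same principle for affine Springer representations \cite{Lus}. A compact subgroup preserves arbitrarily large slopes, so we avoid the families of varying slope which are the main analytic difficulty in \cite{GMP23}.

\subsection{Determinants and Reeb orbits}

Now let $G=T$, and let $\sigma$ be a cocharacter whose Hamiltonian has positive slope on the contact manifold $\Sigma$ at infinity. After rescaling the contact form, $\sigma$ is the Reeb flow. Then $SH^*_\hT(M)$ is the direct limit of a sequence of continuation maps $\varphi_r:P_{r-1}\to P_r$. Each $P_r$ is a twisted copy of equivariant quantum cohomology, and $\varphi_r$ is a twisted copy of $\bS_\sigma$. Liebenschutz-Jones computed $d_r=\det\varphi_r$ for $\mathcal O_{\mathbb P^1}(-1)$. He conjectured that in general $d_r$ is the product of the characters of those Reeb orbits whose $\hT$-orbit is a circle \cite[Conjecture~5.12]{LJ}. Call such a Reeb orbit $\gamma$ \emph{circular}, and write $\chi_\gamma\in\cR$ for its character.

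In order to have a determinant, we assume that $M$ is equivariantly formal (Section~\ref{sec:det-setup}), so that each $P_r$ is free over the completion $\cA$ of $\Lambda\otimes\cR$. This holds for toric manifolds. If there is odd cohomology, $d_r$ means the determinant on the even part divided by the determinant on the odd part.

\begin{theorem}[Denominators]\label{thm:det}
The following formulae hold up to units of $\cA$.
\begin{enumerate}
\item Let $\Bbbk=\Z$ or $\Q$, and suppose $T$ has finitely many one-dimensional orbits in $\Sigma$. Then $\varphi_r$ is injective. Its cokernel has a filtration with one quotient $\cA/\chi_\gamma$ for each circular orbit $\gamma$ with period in $(r-1,r]$, and
\[
d_r=\prod_\gamma\chi_\gamma .
\]
In particular, every element of $SH^*_\hT(M)$ has the form $x/(d_1\cdots d_r)$ with $x\in P_0$.
\item Let $\Bbbk=\Q$, with no finiteness assumption. The circular orbits with period in $(r-1,r]$ form finitely many connected orbifolds $Z$, and
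\[
d_r=\prod_Z\chi_Z^{\,e(Z)} .
\]
Here $e$ is the Euler characteristic, and $\chi_Z$ is the character of any orbit in $Z$.
\end{enumerate}
\end{theorem}

Part (1) is the conjecture. Part (2) gives its form when the product over orbits would be infinite. For one equivariant parameter, the module structure of these continuation maps was studied by Ritter and \v{Z}ivanovi\'c \cite{RZ}.

\subsection{The remaining hypotheses}

The connection can only exist for classes which lift to equivariant cohomology. Indeed, at small slope, applying $\nabla_\alpha$ to the unit produces a lift. We expect that (N) is unnecessary, but we do not prove this. We use (N) only to exclude sphere bubbling. Removing it would require virtual techniques like those of \cite{BX}, in families and for noncompact manifolds.

\subsection{Outline}

\begin{description}
\item[Section~\ref{sec:algebra}] We describe $\bH$ and the compact subgroups which control it.
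\item[Section~\ref{sec:floer}] We state our assumptions and construct equivariant Floer cohomology.
\item[Section~\ref{sec:connection}] We construct the connection and prove Theorem~\ref{thm:connection}.
\item[Section~\ref{sec:shift}] We construct the action of $\bH$ and prove Theorem~\ref{thm:main}.
\item[Section~\ref{sec:det}] We prove Theorem~\ref{thm:det}.
\end{description}

\section{The nil-Hecke algebra as an algebraic structure}\label{sec:algebra}

\subsection{The extended loop group}

Write $S^1=\R/\Z$ and $\cG=LG\rtimes S^1$. For any $G$-space $M$, the group $\cG$ acts on $S^1\times M$ and on loops in $M$ by
\[
(g,c)\cdot(t,m)=(t+c,\,g(t+c)m),\qquad ((g,c)\cdot x)(t)=g(t)\,x(t-c).
\]
Let $z:\cG\to S^1$ be the projection. Following the sign convention of \cite{LJ}, we identify a character with \emph{minus} the Chern class of its associated line bundle. Thus $\cR$ is the symmetric algebra on the characters of $\hT$.

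The subgroup $\Cochar(T)\rtimes N_G(T)$ of $LG$ normalises $\hT$, and its quotient by $T$ is $\tW$. Identify $\ft$ with the hyperplane $\{z=1\}$ in the Lie algebra of $\hT$. Then $\tW$ acts faithfully on $\ft$, with cocharacters acting by translation. An \emph{affine root} is a character $a=\beta-jz$, where $\beta$ is a root of $G$ and $j\in\Z$. Let $s_a\in\tW$ be the reflection in the hyperplane $\{a=0\}\subset\ft$.

\subsection{Compact subgroups}

For rational $\xi\in\ft$, let $G_\xi$ be the identity component of the centraliser of $e^\xi$, and set
\[
K_\xi=\{(t\mapsto e^{t\xi}ge^{-t\xi},\,c)\ :\ g\in G_\xi,\ c\in S^1\}\subset\cG .
\]

\begin{lemma}\label{lem:K}
$K_\xi$ is a compact connected group with maximal torus $\hT$. Its roots are the affine roots $a$ with $a(\xi)=0$, and its reflections are the corresponding $s_a$.
\end{lemma}

\begin{proof}
Rotating the loop $e^{t\xi}ge^{-t\xi}$ by $c$ replaces $g$ with $e^{-c\xi}ge^{c\xi}\in G_\xi$. Hence $K_\xi$ is a group, and it is diffeomorphic to $G_\xi\times S^1$. Its complexified Lie algebra is spanned by that of $\hT$ and the lines $e^{2\pi ijt}\mathfrak g_\beta$ with $\beta(\xi)=j\in\Z$. Such a line has weight $\beta-jz$. If $n\in G_\xi$ represents $s_\beta$, then $e^{t\xi}ne^{-t\xi}=e^{tj\beta^\vee}n$ represents $s_{\beta-jz}$.
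\end{proof}

For an affine root $a$, let $K_a$ be $K_\xi$ for a rational $\xi$ at which only $\pm a$ vanish. Comparing Lie algebras, we have $K_a\subset K_\xi$ whenever $a(\xi)=0$. Also, a representative of $w\in\tW$ conjugates $K_a$ to $K_{wa}$.

\subsection{Generators and relations}

For $\Bbbk=\Z$, let $\bH$ be the subring of $\operatorname{Frac}(\cR)\rtimes\tW$ generated by $\cR$, $\tW$ and the elements $D_a=a^{-1}(1-s_a)$. For other $\Bbbk$, extend scalars. This is the convolution algebra $H_*^\hT(LG/T)$; see \cite{KK} and \cite[Section~2]{GMP22}.

Fix an alcove in $\ft$, with simple affine roots $a_i$ and stabiliser $\Omega\subset\tW$. Write $s_i=s_{a_i}$ and $D_i=D_{a_i}$. Then $\bH$ is generated by $\cR$, the group $\Omega$ and the $D_i$, subject to the following relations \cite{KK}.
\begin{itemize}
\item[(R1)] $D_i\,p=s_i(p)D_i+a_i^{-1}(p-s_i(p))$ for $p\in\cR$, and $D_i^2=0$.
\item[(R2)] $D_iD_jD_i\cdots=D_jD_iD_j\cdots$, with $m_{ij}$ factors on each side, whenever $s_is_j$ has finite order $m_{ij}$.
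\item[(R3)] $wp=w(p)w$ and $wD_{a_i}=D_{wa_i}w$ for $w\in\Omega$.
\end{itemize}
To see that these suffice, note that they reduce every word to an $\cR$-combination of terms $D_{i_1}\cdots D_{i_n}w$, one for each element of $\tW$. These terms are independent, being triangular for the Bruhat order.

If $s_is_j$ has finite order, then the hyperplanes of $a_i$ and $a_j$ meet in a rational point $\xi$. Therefore each relation in (R1) and (R2) involves only roots of a single group $K_\xi$.

\subsection{Demazure operators}\label{sec:demazure-classical}

Let $K=K_\xi$, and let $X$ be a closed manifold with a free right $K$-action. For a root $a$ of $K$, integration and pullback along the sphere bundle $X/\hT\to X/K_a$ define the \emph{Demazure operator} $D_a$ on $H^*(X/\hT)$ \cite{Dem}. It is $H^*(X/K)$-linear and natural for $K_a$-equivariant maps. We orient $K_a/\hT$ so that it acts on characteristic classes by $a^{-1}(1-s_a)$. The Weyl group $W_K$ acts on $H^*(X/\hT)$ by pullback along the right translations $r_n(x)=xn$.

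We call $X$ \emph{split} if $X\cong Y\times_\hT K$ for a free $\hT$-manifold $Y$. In this case
\[
H^*(X/\hT)=H^*(X/K)\otimes_\cR H^*_\hT(K/\hT),
\]
and the Schubert classes are a basis over $H^*(X/K)$. The operators $D_a$, the group $W_K$ and the characteristic classes of $X\to X/\hT$ satisfy every relation which they satisfy in $\bH$. Indeed, it suffices to check this on $H^*_\hT(K/\hT;\Z)$. That group embeds in $\cR_\Q\otimes_{\cR_\Q^{W_K}}\cR_\Q$, where the operators act in the standard way on the second factor.

\section{Equivariant Floer cohomology}\label{sec:floer}

\subsection{Assumptions on the manifold and the action}

Let $(M,\omega)$ be connected. Outside a compact set, $M$ is $[1,\infty)\times\Sigma$ with $\omega=d\theta$ and $\theta=R\eta$, where $(\Sigma,\eta)$ is a closed contact manifold. We allow $\Sigma=\emptyset$. The action of $G$ has an equivariant moment map $\mu$, and on the end it is induced by an action on $\Sigma$ which preserves $\eta$. With the convention $\omega(\cdot,X_H)=dH$, we have $\mu_\xi=Rf_\xi+\text{constant}$ on the end, where $f_\xi=\eta(\xi_\Sigma)$. The function $f_\xi$ is invariant under the Reeb flow.

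An almost complex structure has \emph{contact type} if $dR\circ J=-\theta$. The precise form of (N) is as follows. For some $\delta\in(0,1]$, let $\cJ$ be the set of compatible $J$, of contact type at infinity, with $\|(J+J_0)^{-1}(J-J_0)\|<\delta$ everywhere. We assume that no $J\in\cJ$ has a sphere of negative Chern number. The set $\cJ$ is $G$-invariant, and it is convex in the coordinate $(J+J_0)^{-1}(J-J_0)$. If $M$ is nonnegatively monotone, we can take $\delta=1$. If $J_0$ is Fano, then all nearby structures are tamed by a form representing $c_1$, so a small $\delta$ works.

\begin{remark}[Linear actions]\label{rem:linear}
Suppose $\Sigma\ne\emptyset$ and $f_\sigma$ is constant for every cocharacter $\sigma$. Each nonzero value is a period of the whole Reeb flow, so the values form a discrete subgroup of $\R$. Thus a subtorus of codimension at most one acts trivially on the end, and hence on $M$.
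\end{remark}

\subsection{Novikov ring}

Fix $G$-equivariant Hermitian line bundles $L_1,\dots,L_l$, together with expressions
\[
[\omega]=\sum\omega_i\,c_1(L_i),\quad \omega_i\in\R,\qquad\qquad \det TM\cong\bigotimes L_i^{m_i},\quad m_i\in\Z .
\]
The isomorphism need not be equivariant. Such bundles exist because $\omega$ has an equivariant extension, and because every class in $H^2_G(M;\Z)$ is the Chern class of an equivariant line bundle \cite{Mun}.

For $A\in\Z^l$, set $\omega(A)=\sum\omega_iA_i$, and give $q^A$ degree $2\sum m_iA_i$. A homogeneous element of the \emph{Novikov ring} $\Lambda$ is a series $\sum c_Aq^A$ with $c_A\in\Bbbk$, which has finitely many terms below each bound on $\omega(A)$.

A \emph{framed loop} $\tx$ is a loop $x$ in $M$ with a homotopy class of trivialisation of each $x^*L_i$. Framed loops form a $\Z^l$-covering $\tL$ of the free loop space, on which $q^A$ multiplies the $i$-th trivialisation by $e^{2\pi iA_it}$. The group $\cG$ acts on $\tL$ and commutes with each $q^A$. This replaces the fillings and the fixed point used in \cite{LJ}.

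A framing determines a trivialisation of $x^*TM$. So a framed nondegenerate orbit has a cohomological Conley--Zehnder index $|\tx|$, with $|q^A\tx|=|q^A|+|\tx|$. An element of $\cG$ changes these indices by an even integer which depends only on its connected component.

Choose connections on the $L_i$ with Chern forms $\varpi_i$, and write $\omega=\sum\omega_i\varpi_i+d\lambda$. The framing lifts the holonomy of $L_i$ along $x$ to a real number $\mathfrak a_i(\tx)$. Set $\mathfrak a(\tx)=\sum\omega_i\mathfrak a_i(\tx)+\int x^*\lambda$. For a path $u$ in $\tL$ from $\tx_-$ to $\tx_+$, we have
\begin{equation}\label{eq:area}
\int u^*\omega=\mathfrak a(\tx_+)-\mathfrak a(\tx_-),\qquad \mathfrak a(q^A\tx)=\mathfrak a(\tx)-\omega(A).
\end{equation}

\subsection{Slopes}

A \emph{slope} is a function $h:S^1\times\Sigma\to\R$ such that each $h_t$ is Reeb-invariant. A Hamiltonian \emph{has slope $h$} if it equals $Rh_t$ at infinity, up to a constant. There its vector field satisfies
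\begin{equation}\label{eq:slope}
dR(X_H)=0,\qquad \theta(X_H)=Rh_t .
\end{equation}
The slope is \emph{admissible} if this vector field has no 1-periodic orbits at infinity.

The group $\cG$ acts on time-dependent almost complex structures by pushforward. It acts on Hamiltonians by
\[
((g,c)_*H)_t=H_{t-c}\circ g(t)^{-1}+\mu_{\dot g(t)g(t)^{-1}} .
\]
These actions carry orbits to orbits and Floer cylinders to Floer cylinders. The induced action on slopes is given by the same formula with $f$ in place of $\mu$.

\begin{lemma}\label{lem:slopes}
For rational $\xi$, there are arbitrarily large $K_\xi$-invariant admissible slopes.
\end{lemma}

\begin{proof}
For $g(t)=e^{t\xi}g_0e^{-t\xi}$, we have $\dot gg^{-1}=\xi-\operatorname{Ad}_g\xi$. Hence $f_\xi+\tau$ is $K_\xi$-invariant for every constant $\tau$. If $e^\xi$ has order $m$, this slope is admissible unless $m\tau$ is a period of the Reeb flow. The periods have measure zero, by the usual application of Sard's theorem.
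\end{proof}

\subsection{Floer cohomology over a closed base}\label{sec:family}

Let $K\subset\cG$ be a compact connected subgroup and let $h$ be a $K$-invariant admissible slope. Let $Y$ be a closed manifold with a free right $K$-action, and set $B=Y/K$. Choose a Morse--Smale function on $B$, and a connection on $Y\to B$ which is flat near the critical points. A \emph{flowline} in $Y$ is a horizontal lift of a negative gradient flowline.

A \emph{Floer datum} is a family $(H_y,J_y)_{y\in Y}$ of time-dependent Hamiltonians of slope $h$ and time-dependent structures in $\cJ$, which satisfies $(H,J)_{yk^{-1}}=k_*(H,J)_y$. It must have its standard form outside one compact subset of $M$, be parallel near the critical points, and be nondegenerate over them. Such data exist by a partition of unity, because $K$ acts affinely on a convex set of choices.

A \emph{generator} is a point $p=[y,\tx]\in Y\times_K\tL$, where $y$ lies over a critical point and $x$ is an orbit of $H_y$. Its degree is the Morse index plus $|\tx|$. Let $\cM(p_-,p_+)$ be the space of $K$-orbits of pairs $(v,u)$, where $v$ is a flowline, $u$ is a finite energy solution of
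\begin{equation}\label{eq:floer}
\partial_su+J_{v(s),t}\bigl(\partial_tu-X_{H_{v(s),t}}\bigr)=0,
\end{equation}
and $s\mapsto[v(s),u(s,\cdot)]$ lifts to a path from $p_-$ to $p_+$. The differential sends $p_+$ to the sum of the $p_-$, weighted by the counts of the zero-dimensional spaces $\cM(p_-,p_+)/\R$. This defines a complex of finitely generated free $\Lambda$-modules, whose cohomology is $FH^*_K(Y,h)$. Signs are defined by the usual orientation lines of orbits, which are functorial under $\cG$.

There are two further operations. A Morse cocycle on $B$ acts by counting solutions with an extra half flowline attached at $v(0)$. Next, let $f:Y'\to Y$ be $K$-equivariant and let $h'\ge h$. The \emph{pullback} $f^*:FH^*_K(Y,h)\to FH^*_K(Y',h')$ counts triples $(v',v,u)$. Here $v'$ and $v$ are half flowlines on $(-\infty,0]$ and $[0,\infty)$ with $f(v'(0))=v(0)$, and $u$ solves \eqref{eq:floer} for data which interpolate between the two sides with nonincreasing slope. The case $f=\mathrm{id}$ gives the continuation maps.

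\begin{proposition}\label{prop:package}
For generic data these constructions are well defined, and they have the following properties.
\begin{enumerate}
\item $FH^*_K(Y,h)$ is a $\Lambda\otimes H^*(B)$-module, independent of the choices.
\item Pullbacks are functorial, invariant under equivariant homotopy, and compatible with the module structures. Pullback along an isomorphism, at fixed slope, is the transport of Floer data.
\item The Morse index filtration gives a spectral sequence with $E_2=H^*(B;FH^*(M,h))$. On $E_2$, pullbacks and the module structure induce the classical operations.
\item For $K'\subset K$, we have $FH^*_{K'}(Y,h)=FH^*_K(Y\times_{K'}K,h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (4), the two sides have the same data and moduli spaces. The other statements belong to the standard Floer theory of families; see \cite{Hut}, \cite[Section~2]{GMP23} and \cite[Section~4]{LJ}. The local system in (3) is trivial because $K$ is connected. We use the transversality and gluing theory of these references and of \cite{HS} without change. Since $K$ acts freely on $Y$, equivariance does not restrict the available perturbations. It remains to verify the three compactness statements on which the theory relies.

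\emph{Maximum principle.} At infinity, \eqref{eq:slope} and \eqref{eq:floer} give
\[
\partial_s(R\circ u)=\theta(\partial_tu)-Rh,\qquad \partial_t(R\circ u)=-\theta(\partial_su).
\]
Therefore $\Delta(R\circ u)=|\partial_su|^2-R\,\partial_sh\ge0$, as in \cite[Appendix~C]{Rit}. We have $\partial_sh=0$ in \eqref{eq:floer} because $h$ is $K$-invariant, and $\partial_sh\le0$ for pullbacks. So all solutions lie in a fixed compact set.

\emph{Energy.} The energy of $u$ is $\int u^*\omega+\int\partial_sH$, plus the values of $H$ at the ends. Flowlines have uniformly bounded length, so only the first term can be large. Fix generators $p_\pm$. The function $\mathfrak a$ is bounded on the compact $K$-orbits which represent them. By \eqref{eq:area}, solutions in $\cM(q^Ap_-,p_+)$ have energy $\omega(A)+O(1)$. This gives Gromov compactness and convergence in $\Lambda$.

\emph{Spheres.} For generic data, simple spheres are regular as a family and are transverse to the evaluation maps of the cylinders. Suppose that a bubble tree of total Chern number $c$ forms. Discard it, keeping only one simple sphere through the attaching point. By (N), its Chern number $c'$ satisfies $0\le c'\le c$. The index of the cylinder drops by $2c$. The attaching point contributes $2$ to the dimension, and the sphere through that point contributes $2c'-4$. The dimension therefore changes by
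\begin{equation}\label{eq:bubble}
-2c+2+(2c'-4)\le-2 .
\end{equation}
Further bubbles do not increase it. So no bubbling occurs in the spaces of dimension at most one which define our maps and homotopies.
\end{proof}

\begin{lemma}[Leray--Hirsch]\label{lem:LH}
Let $\pi:B'\to B$ be a bundle with closed fibre. Suppose that the classes $c_j\in H^*(B')$ restrict to a basis of the cohomology of each fibre. Then
\[
H^*(B')\otimes_{H^*(B)}FH^*_K(Y,h)\to FH^*_K(\pi^*Y,h),\qquad c\otimes x\mapsto c\cdot\pi^*x
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The domain is a sum of copies of $FH^*_K(Y,h)$, one for each $c_j$. Shift the Morse filtration on the $j$-th copy of the complex by $|c_j|$. The map is then filtered. On $E_2$ it is the classical Leray--Hirsch isomorphism with coefficients in $FH^*(M,h)$, and the filtrations are finite.
\end{proof}

\subsection{Equivariant Floer and symplectic cohomology}

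Define, degree by degree,
\[
FH^*_K(M,h)=\varprojlim_YFH^*_K(Y,h),\qquad SH^*_K(M)=\varinjlim_hFH^*_K(M,h).
\]
The inverse limit is over all closed free $K$-manifolds and all equivariant maps. Thus a class $x$ is a collection of classes $x_Y$ compatible with pullback. By homotopy invariance, it may be computed from any sequence $Y_N\to Y_{N+1}$ whose connectivity tends to infinity. For $K=\hT$, we take $Y_N$ to be a product of copies of $S^{2N+1}$. The ring $\cR$ acts through characteristic classes. The case $Y=K$ gives the restriction map to non-equivariant Floer cohomology.

The direct limit is over the $K$-invariant admissible slopes. By Lemma~\ref{lem:slopes}, for each rational $\xi$ we may compute $SH^*_\hT(M)$ using only $K_\xi$-invariant slopes.

\begin{remark}[Comparison]\label{rem:compare}
In the setting of \cite{LJ}, let the $L_i$ be a basis of $H^2(M;\Z)$, with trivial weights at the chosen fixed point. A framing is then a class of fillings modulo torsion. To record torsion too, use the universal cover of the loop space, to which the fixed point lifts the action of $\cG$. No proof changes.

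The complex in \cite{LJ} is the inverse limit of the complexes of the $Y_N$, and there is no $\varprojlim^1$ term. Indeed, $\Lambda\otimes\cR$ is Noetherian for $\Bbbk=\Z$. So the spectral sequence over $B\hT$ collapses at a finite page, which gives the Mittag-Leffler condition.
\end{remark}

\section{The Floer connection}\label{sec:connection}

Fix $K$, $Y$ and $h$ as in Section~\ref{sec:family}.

\subsection{Markings}

A \emph{marking} for $L_i$ consists of a function $\zeta:Y\to\C$ and a family $(\Xi_y)_{y\in Y}$ of sections of $S^1\times L_i\to S^1\times M$, which satisfy
\[
\zeta(yk^{-1})=e^{2\pi iz(k)}\zeta(y),\qquad \Xi_{yk^{-1}}=k_*\Xi_y .
\]
These are arbitrary sections of two line bundles, over $B$ and over $Y\times_K(S^1\times M)$ respectively. The zero set of $\zeta$ represents $-z\in H^2(B)$. Where $\zeta(y)\neq0$, set
\[
t(y)=\tfrac1{2\pi}\arg\zeta(y),\qquad \psi(y,\tx)=\Xi_y\bigl(t(y),x(t(y))\bigr).
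\]

Let $\cM$ be a manifold with a smooth map to $Y\times_K\tL$. For a generic marking, the locus in $\cM$ where $\psi$ is zero or undefined is a closed set $C$ with the following strata.
\begin{itemize}
\item[(I)] $\zeta\ne0$ and $\psi=0$. This has codimension two. It is cooriented by $\psi$ and has weight $1$.
\item[(II)] $\zeta=0$, and $t\mapsto\Xi_y(t,x(t))$ is nowhere zero. This has codimension two and is cooriented by $\zeta$. Its weight is the winding number $n(y,\tx)$ of this section of $x^*L_i$ relative to the framing.
\item[(III)] $\zeta=0$, and $\Xi_y(t,x(t))=0$ for some $t$. This has codimension three.
\end{itemize}

\begin{lemma}\label{lem:cycle}
The weighted set $C$ is a cycle. That is, in a three-dimensional slice through a generic point of \textup{(III)}, the signed sum of the weights of the incident edges is zero.
\end{lemma}

\begin{proof}
Near the point, lift the map to $Y\times\tL$, and choose smoothly varying trivialisations of $x^*L_i$ in the class of the framing. Then $\psi$ is a $\C^*$-valued function on the complement of $C$. Its winding number around (I) is $1$. On a small positive loop around (II), $t(y)$ goes once around $S^1$, so the winding number of $\psi$ is $n(y,\tx)$. Thus every weight is a winding number of $\psi$. A small sphere about the point meets $C$ in finitely many points, and the winding numbers of a $\C^*$-valued function on a punctured sphere sum to zero.
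\end{proof}

We apply this to spaces of solutions, using the map $(v,u)\mapsto[v(s_0),u(s_0,\cdot)]$. We call this \emph{imposing the marking at level $s_0$}. By Sard's theorem, one generic marking works for any countable collection of such maps.

\begin{lemma}\label{lem:nobubble}
Impose one marking, or two independent generic markings at a variable distance, on any of the moduli spaces of Section~\ref{sec:family}. If the resulting space has dimension at most one, then no sphere bubbling occurs in it.
\end{lemma}

\begin{proof}
Strata (I) and (III) have a marked point $(s_0,t)$ on the cylinder, at which $\Xi$ vanishes. The conditions on $\zeta$ involve only $v$ and $t$, so their closures persist in any limit. If a bubble forms away from the marked points, the conditions on $\Xi$ also persist, and \eqref{eq:bubble} applies.

If a bubble forms at one marked point, we lose one condition $\Xi=0$, but the attaching point is no longer free. The dimension changes by $-2c+2+(2c'-4)\le-2$.

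If a bubble forms where two marked points coincide, we lose two such conditions. The coincidence has codimension two, since the distance varies and the two functions $\zeta$ are independent. The dimension changes by $-2c+4-2+(2c'-4)\le-2$.
\end{proof}

\subsection{Definition and flatness}

Impose a marking for $L_i$ at level $0$, and define
\[
\nabla_i\,p_+=\sum_{|p_-|=|p_+|+2}\#\bigl(C\cap\cM(p_-,p_+)\bigr)\,p_- ,
\]
where points are counted with signs and weights. Set $\nabla_\alpha=\sum\alpha_i\nabla_i$.

\begin{proposition}\label{prop:connection}
The map $\nabla_\alpha$ is a chain map. On $FH^*_K(Y,h)$ it is independent of the markings, and it has the following properties.
\begin{enumerate}
\item $\nabla_\alpha(q^Ax)=q^A\nabla_\alpha x+(\alpha\cdot A)\,z\,q^Ax$.
\item It commutes with pullbacks, with continuation maps and with the action of $H^*(B)$.
\item $\nabla_\alpha\nabla_\beta=\nabla_\beta\nabla_\alpha$.
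\end{enumerate}
\end{proposition}

\begin{proof}
Multiplying both generators by $q^A$ does not change the moduli space or the set $C$. It lowers the weight of each point of (II) by $A_i$. The unweighted count of the points with $\zeta(v(0))=0$ is the action of $-z$. This proves (1), and shows that $\nabla_i$ extends to Novikov series.

Every other claim follows from a one-dimensional space cut out by markings. By Lemmas~\ref{lem:cycle} and~\ref{lem:nobubble}, such a space is a weighted graph which is balanced at its vertices and compact up to breaking. So the weighted count of its ends is zero. At a broken limit, generically, each marking meets (I) or (II). Its weight is constant near that end, because it is a winding number on a convergent sequence of framed loops. The conditions have even codimension, so the signs are the usual ones for chain maps and chain homotopies. We list the spaces.

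The intersection of $C$ with the three-dimensional spaces $\cM(p_-,p_+)$ gives $d\nabla_i=\nabla_id$. A generic path of markings gives a chain homotopy between the maps defined by its endpoints.

For a pullback $f^*$, use a generic marking on $Y$ and its pullback to $Y'$. Impose the marking on the triples $(v',v,u)$ at a variable level $s_0\in\R$. The two halves $s_0\le0$ and $s_0\ge0$ agree at $s_0=0$, because $f(v'(0))=v(0)$. The ends $s_0\to+\infty$ and $s_0\to-\infty$ give $f^*\nabla_i$ and $\nabla_if^*$, with opposite signs. The other ends give the terms of a chain homotopy.

For $c\in H^*(B)$, attach the half flowline at level $0$ and impose the marking at a variable level $s_0$. The ends $s_0\to\pm\infty$ give $c\,\nabla_i$ and $\nabla_i\,c$.

For (3), impose a marking for $L_i$ at level $0$, and an independent marking for $L_j$ at a variable level $s_0\in\R$. Multiply the weights. A vertex occurs when one marking meets (III) and the other meets (I) or (II), so it is balanced by Lemma~\ref{lem:cycle}. The level $s_0=0$ is not a boundary. The ends $s_0\to\pm\infty$ give $\nabla_i\nabla_j$ and $\nabla_j\nabla_i$, which are therefore chain homotopic.
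\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connection}]
By Proposition~\ref{prop:connection}(2), the maps $\nabla_\alpha$ pass to both limits and are $\cR$-linear. The Leibniz rule and flatness are (1) and (3). When $B$ is a point, $\zeta$ is nowhere zero and only (I) occurs. Then $\nabla_i$ counts cylinders for which $u(0,t_0)$ lies in the zero set of a section of $L_i$, for a fixed $t_0$. This is the quantum action of $c_1(L_i)$.
\end{proof}

\begin{remark}
In the setting of Remark~\ref{rem:compare}, stratum (I) gives the equivariant quantum action of \cite{LJ}. Stratum (II) gives the differentiation term together with the correction for fillings. We read its weight on the loop $u(0,\cdot)$, which makes $\nabla_i$ a chain map on the nose.
\end{remark}

\section{Shift operators and Demazure operators}\label{sec:shift}

\subsection{The action of the loop group}

Let $g\in LG$ and $K'=gKg^{-1}$. Given a free $K'$-manifold $Y$, let $Y^g$ be the same manifold with $k\in K$ acting as $gkg^{-1}$. Applying $g_*$ to a Floer datum on $Y^g$ of slope $h$ gives a Floer datum on $Y$ of slope $g_*h$. The map $[y,\tx]\mapsto[y,g\tx]$ identifies the generators, and $(v,u)\mapsto(v,gu)$ identifies all the moduli spaces. We obtain a $\Lambda$-linear isomorphism
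\[
g_*:FH^*_K(M,h)\to FH^{*+\text{even}}_{K'}(M,g_*h),\qquad (g_*x)_Y=g_*(x_{Y^g}).
\]
For a cocharacter, this is the equivariant Floer Seidel map combined with the corresponding change of equivariant parameters.

\begin{proposition}\label{prop:loop}
The maps $g_*$ commute with continuation maps and with each $\nabla_\alpha$. We have $(gg')_*=g_*g'_*$, and $g_*$ is the identity if $g\in K$. Hence $\tW$ acts on $SH^*_\hT(M)$, and $w(px)=w(p)\,w(x)$ for $p\in\cR$.
\end{proposition}

\begin{proof}
If $(\zeta,\Xi)$ is a marking on $Y^g$, then $(\zeta,g_*\Xi)$ is a marking on $Y$. This uses $z(gkg^{-1})=z(k)$ and the fact that $\Xi$ may depend on $t$. The bijection $(v,u)\mapsto(v,gu)$ preserves the strata of $C$. It preserves the weights because $g$ acts on sections and on framings by the same bundle map. So $g_*$ intertwines the two chain maps $\nabla_i$, and on cohomology these do not depend on the marking.

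Compatibility with continuation maps and with composition holds at chain level for transported data. If $g\in K$, then $r_g:Y^g\to Y$ is an isomorphism of $K$-manifolds, and $[yg,\tx]=[y,g\tx]$. So $g_*$ is the inverse of $r_g^*$, and $g_*(x_{Y^g})=x_Y$. Finally, the line bundle of a character $\chi$ on $Y^g$ is the line bundle of $\chi\circ\operatorname{Ad}_g^{-1}$ on $Y$.
\end{proof}

A cocharacter $\sigma$ acts on $\hT$-invariant slopes by $h\mapsto h+f_\sigma$. If $f_\sigma\ge0$, define the \emph{shift operator} as the composition
\begin{equation}\label{eq:shift}
\bS_\sigma:FH^*_\hT(M,h)\xrightarrow{\ \sigma_*^{-1}\ }FH^*_\hT(M,h-f_\sigma)\xrightarrow{\ \text{continuation}\ }FH^*_\hT(M,h).
\end{equation}
On symplectic cohomology it becomes $\sigma_*^{-1}$.

\subsection{Demazure operators}

Fix $K=K_\xi$ and a $K$-invariant admissible slope $h$. Any free $K$-manifold $X$ is also a free $\hT$-manifold.

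\begin{lemma}\label{lem:split}
We have $FH^*_\hT(M,h)=\varprojlim_XFH^*_\hT(X,h)$, where the limit is over split $K$-manifolds and $K$-equivariant maps. The same holds with all closed free $K$-manifolds in place of the split ones.
\end{lemma}

\begin{proof}
Restriction gives a map from left to right. Conversely, given a compatible collection $(x_X)$ and a free $\hT$-manifold $Y$, set $x_Y=\iota^*x_{Y\times_\hT K}$, where $\iota(y)=[y,1]$. This is natural in $Y$, and it recovers any class on the left. If $Y=X$ is a $K$-manifold, then
\[
m:X\times_\hT K\to X,\qquad [x,k]\mapsto xk
\]
is $K$-equivariant and $m\iota=\mathrm{id}$. So we recover $x_X$ as well.
\end{proof}

The map $m$ identifies $X\times_\hT K$ with the pullback of $X$ along $X/\hT\to X/K$. For split $X$, Proposition~\ref{prop:package}(4) and Lemma~\ref{lem:LH} therefore give
\begin{equation}\label{eq:tensor}
FH^*_\hT(X,h)\cong H^*(X/\hT)\otimes_{H^*(X/K)}FH^*_K(X,h),
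\end{equation}
naturally in $X$ and $h$. For a root $a$ of $K$, let $D_a$ act on \eqref{eq:tensor} as $D_a\otimes1$. By Lemma~\ref{lem:split}, this defines a $\Lambda$-linear operator on $FH^*_\hT(M,h)$, which commutes with continuation maps between $K$-invariant slopes.

\begin{proposition}\label{prop:demazure}
These operators have the following properties.
\begin{enumerate}
\item $D_a$ commutes with each $\nabla_\alpha$.
\item For $w\in W_K$, the action of Proposition~\ref{prop:loop} is $w\otimes1$ on \eqref{eq:tensor}.
\item The operator $D_a$ defined using $K$ equals the one defined using $K_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The identification in Proposition~\ref{prop:package}(4) matches markings with markings. By Proposition~\ref{prop:connection}(2), we have $\nabla_\alpha(c\cdot m^*x)=c\cdot m^*\nabla_\alpha x$. So $\nabla_\alpha$ acts on \eqref{eq:tensor} as $1\otimes\nabla_\alpha$, which commutes with $D_a\otimes1$.

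(2) Let $n\in K\cap LG$ represent $w$. The map $r_n:X^n\to X$ is $\hT$-equivariant, so $(n_*x)_X=n_*r_n^*x_X$. Under Proposition~\ref{prop:package}(4), the map $n_*r_n^*$ is pullback along the automorphism $[x,k]\mapsto[xn,n^{-1}k]$ of $X\times_\hT K$. This automorphism commutes with $m$ and covers $r_n$ on $X/\hT$. So it sends $c\cdot m^*x$ to $r_n^*c\cdot m^*x$.

(3) Given $Y$, set $X=Y\times_\hT K$ and $X_a=Y\times_\hT K_a\subset X$. For both manifolds, the second factor of \eqref{eq:tensor} is $FH^*_\hT(Y,h)$. The pullback from $X$ to $X_a$ is the classical restriction map on the first factor and the identity on the second. It commutes with $D_a$, since the inclusion is $K_a$-equivariant. The map $\iota:Y\to X$ factors through $X_a$, so both definitions give the same class $(D_ax)_Y$.
\end{proof}

\subsection{Proof of flatness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:slopes} and Proposition~\ref{prop:demazure}(3), each affine root $a$ gives one operator $D_a$ on $SH^*_\hT(M)$. It may be computed using any $K_\xi$ with $a(\xi)=0$. Let $\Omega$ act by Proposition~\ref{prop:loop}.

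Each relation in (R1) and (R2) involves the roots of one group $K_\xi$. It holds on the first factor of \eqref{eq:tensor} by Section~\ref{sec:demazure-classical}, and hence it holds on $SH^*_\hT(M)$. For (R3), a representative $n$ of $w$ conjugates $(K_a,\hT,a)$ to $(K_{wa},\hT,wa)$. The map $n_*$ commutes with pullbacks and with the cohomology of the base, so it carries the decomposition \eqref{eq:tensor} for $K_a$ to the one for $K_{wa}$. Hence $wD_a=D_{wa}w$. This gives the action of $\bH$.

By Proposition~\ref{prop:demazure}(2), the element $s_i=1-a_iD_i$ acts as in Proposition~\ref{prop:loop}. Since $\Omega$ and the $s_i$ generate $\tW$, the same holds for every cocharacter. The generators $\cR$, $\Omega$ and $D_i$ commute with $\nabla_\alpha$ by Propositions~\ref{prop:connection}, \ref{prop:loop} and~\ref{prop:demazure} respectively. So all of $\bH$ does.

Finally, both maps in \eqref{eq:shift} commute with $\nabla_\alpha$. The identity $\bS_\sigma\bS_{\sigma'}=\bS_{\sigma+\sigma'}$ follows from Proposition~\ref{prop:loop} and the functoriality of continuation maps.
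\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coulomb}]
Take $K=K_0=S^1\times G$. Over $\Q$, Lemma~\ref{lem:LH} gives \eqref{eq:tensor} for every $X$, and $H^*(X/\hT)^W=H^*(X/K)$. So Lemma~\ref{lem:split} and the proof of Proposition~\ref{prop:demazure}(2) give $SH^*_{S^1\times G}(M)=e\,SH^*_\hT(M)$, where $e=|W|^{-1}\sum_{w\in W}w$. This identification preserves $\nabla_\alpha$. The algebra $e\bH e$ acts on this module, and $e\bH e\cong H_*^{S^1\times G}(\Omega G)$; see \cite{GMP22} and \cite[Section~2]{Wee}.
\end{proof}

\section{Determinants of shift operators}\label{sec:det}

\subsection{Circular orbits}\label{sec:det-setup}

Let $G=T$, let $\Sigma\ne\emptyset$, and let $\sigma$ be a cocharacter with $f_\sigma>0$. Then $T$ has no fixed point in $\Sigma$, and $\sigma$ is the Reeb flow of $\eta/f_\sigma$.

For a one-dimensional $T$-orbit $O\subset\Sigma$, let $w_O$ be the character whose kernel is the stabiliser of $O$, with the sign chosen so that $w_O(\sigma)>0$. The circular orbits are exactly the $m$-fold covers $\gamma$ of such orbits $O$, for $m\ge1$. The period of $\gamma$ is $m/w_O(\sigma)$, and $\hT$ acts on its circle of parametrisations through
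\[
\chi_\gamma=w_O-mz .
\]
Along a connected family of circular orbits, the period is constant and $\chi_\gamma$ is constant up to a rational multiple.

Choose $\epsilon>0$ so that $\sigma$ has no orbit in $\Sigma$ with period in $\Z+(0,3\epsilon]$. Set $P_r=FH^*_\hT(M,(r+\epsilon)f_\sigma)$, and let $\varphi_r:P_{r-1}\to P_r$ be the continuation map. Then $\sigma_*$ identifies $P_{r-1}$ with $P_r$, and $\bS_\sigma=\sigma_*^{-1}\varphi_1$ on $P_0$. Set $\cA_N=\Lambda\otimes H^*(Y_N/\hT)$ and $\cA=\varprojlim\cA_N$.

We call $M$ \emph{equivariantly formal} if $FH^*(M,\epsilon f_\sigma)\cong\Lambda\otimes H^*(M;\Bbbk)$ is a free $\Lambda$-module and $P_0$ surjects onto it. In that case the spectral sequences of Proposition~\ref{prop:package}(3) degenerate. So each $P_r$ is free of finite rank over $\cA$, and the corresponding group over $Y_N$ is $P_r\otimes_\cA\cA_N$. By parity, formality holds whenever $H^*(M;\Bbbk)$ is free and even. The equivariant PSS map turns it into classical equivariant formality, which over $\Q$ follows from Kirwan's theorem \cite{Kir} applied to the proper function $\mu_\sigma$.

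\subsection{A filtration}

Let $\xi,\nu\in\ft$ with $f_\nu>0$, and suppose that $f_\xi$ and $f_{\xi+\nu}$ are admissible. Fix $1<R_0<R_1<R_2$. Start with a datum $(H^0,J)$ which equals $(Rf_\xi,J_0)$ on $\{R\ge R_0\}$, and set
\[
H^1=H^0+\kappa(Rf_\nu).
\]
Here $\kappa$ is convex, $\kappa(Rf_\nu)$ vanishes near $\{R\le R_2\}$, $\kappa'=1$ at infinity, and $\kappa''>0$ wherever $0<\kappa'<1$. The orbits of $H^1$ are the orbits of $H^0$ together with the \emph{outer orbits}. These are the 1-periodic orbits of $\xi+\tau\nu$ on the level $\kappa'=\tau\in(0,1)$.

\begin{lemma}\label{lem:filtration}
Suppose that the outer orbits form finitely many nondegenerate circles $\gamma$, possibly after a small autonomous $T$-invariant perturbation near them. For each $Y$, and for suitable regular data, the continuation map from slope $f_\xi$ to slope $f_{\xi+\nu}$ is the inclusion of a subcomplex. The quotient has a finite filtration whose graded pieces are the local Floer complexes $C_\gamma(Y)$ of the circles. The filtration is compatible with pullbacks and with the action of $H^*(B)$.

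In particular, the continuation map is an isomorphism if there are no outer orbits.
\end{lemma}

\begin{proof}
We use the filtration functional of McLean and Ritter \cite{MR}. Let $\phi(R)$ be nondecreasing, with $\phi=0$ on $\{R\le R_0\}$ and $\phi=R$ on $\{R\ge R_1\}$. Set $\omega_\phi=d(\phi\eta)$. Let $H^\phi$ be $\phi f_\xi$ on $\{R\le R_1\}$ and $H^1$ on $\{R\ge R_1\}$. Then $\omega_\phi(\cdot,X_{H^1})=dH^\phi$, and $\omega_\phi(\cdot,J\cdot)$ is positive semidefinite. The functional
\[
F(x)=\int_{S^1}H^\phi(x)\,dt-\int_{S^1}x^*(\phi\eta)
\]
is $\hT$-invariant. It vanishes on the orbits of $H^0$. On an outer orbit it equals $\kappa(\rho)-\rho\kappa'(\rho)<0$, where $\rho=Rf_\nu$. Differentiating along a solution gives
\[
F(x_-)-F(x_+)=E_\phi(u):=\int\omega_\phi(\partial_su,J\partial_su)\,ds\,dt .
\]

Now perturb the Hamiltonians slightly to achieve regularity, keeping $H^0=H^1$ on $\{R\le R_2\}$. On $\{R_0\le R\le R_1\}$, perturb only over points of $B$ away from the critical points. Flowlines spend a bounded time there. The perturbation adds two terms to the identity above. The first is $\int\partial_sH^\phi$, which is small. The second pairs $\partial_su$ with a small vector field under $\omega_\phi$, over a bounded time, and Cauchy--Schwarz controls it. Thus
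\begin{equation}\label{eq:F}
F(x_-)-F(x_+)\ge\tfrac12E_\phi(u)-o(1),
\end{equation}
uniformly over all solutions as the perturbation tends to zero. So the values of $F$ filter the complex, and the orbits of $H^0$ span a subcomplex.

If both ends of $u$ lie at the same filtration level, then \eqref{eq:F} shows that $u$ has small energy in $\{R\ge R_1\}$. The flow preserves $R$ there. By the crossing energy argument, based on target-local compactness (see \cite{Fis} and \cite[Section~6]{GG}), every loop $u(s,\cdot)$ which meets $\{R\ge R_2\}$ is close to an outer orbit. There is no orbit near $\{R=R_2\}$. By continuity in $s$, a solution between orbits of $H^0$ therefore stays in $\{R<R_2\}$, where it is a solution for $H^0$. Likewise, a solution within an outer level stays near one circle. This identifies the subcomplex and the graded pieces.

The same argument applies to pullbacks, module maps and their homotopies. It also applies to a monotone linear homotopy between $H^0$ and $H^1$, since the extra term in \eqref{eq:F} is nonnegative. All the continuation solutions therefore stay in $\{R<R_2\}$ and are solutions for $H^0$. The isolated ones are constant.
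\end{proof}

\subsection{The contribution of one circle}

Suppose that near the outer circle $\gamma$, the Hamiltonian is a strictly convex function of the radial coordinate of a $T$-invariant contact form. Suppose also that $\gamma$ is a nondegenerate Reeb orbit of that form, and that it covers a one-dimensional $T$-orbit $m$ times. Recall that $\gamma$ is \emph{good} if its Conley--Zehnder index has the same parity as that of the underlying simple orbit.

We use the following computation; see \cite[Section~6]{Zha} and \cite{BO}. The local complex over a point has two generators $e_0$ and $e_1$, with $|e_1|=|e_0|+1$. If $\gamma$ is bad, then $de_0=\pm2e_1$. If $\gamma$ is good, then $d=0$ and the BV operator sends $e_1$ to $\pm me_0$. The degree $|e_0|$ is even exactly when $\det(1-\Phi_\gamma)>0$, where $\Phi_\gamma$ is the linearised return map.

We regard the inverse systems indexed by $N$ as pro-modules. These form an abelian category, in which a system vanishes if each term receives the zero map from some later term. A nonzero linear form $\chi$ acts as a monomorphism on the pro-module $(\cA_N)$. This is because $\chi$ is homogeneous and is not a zero divisor in $\Lambda\otimes\cR$.

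\begin{lemma}\label{lem:local}
If $\gamma$ is good, the pro-module $(H^*C_\gamma(Y_N))$ is isomorphic to $(\cA_N/\chi_\gamma)\,e_0$. If $\gamma$ is bad and $\Bbbk=\Q$, it is zero.
\end{lemma}

\begin{proof}
The bad case follows from the spectral sequence. Let $\gamma$ be good. The stabiliser in $\hT$ of a loop is compact, so it acts trivially on the fibre of $\tL$. Hence $\tL$ is equivariantly trivial near the circle, and the local complex is defined over $\Z$.

The spectral sequence has two rows. Its only differential sends $e_1$ to $\ell e_0$, where $\ell\in H^2(B\hT;\Z)$ by naturality. Restricting to loop rotation gives the BV operator, so $\ell$ restricts to $\pm mz$. In particular $\ell\neq0$, and the pro-module is $(\cA_N/\ell)\,e_0$.

It remains to show that $\ell=\pm\chi_\gamma$. Let $\varrho$ be a function of weight $w_O$ from a tubular neighbourhood of the underlying orbit to the unit circle. Near $\gamma$ in the loop space, the function
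\[
x\mapsto\int_{S^1}e^{-2\pi imt}\varrho(x(t))\,dt
\]
is nowhere zero and has weight $\chi_\gamma$. Evaluated on $u(0,\cdot)$, it gives a nowhere-vanishing section of the line bundle of $\chi_\gamma$ over every local moduli space. Up to sign, $\chi_\gamma$ acts by counting the zeros of a section of this bundle pulled back from $B$. A homotopy between the two sections shows that $\chi_\gamma$ acts as zero. Hence $\chi_\gamma=c\,\ell$ for an integer $c$. Since $\chi_\gamma$ restricts to $-mz$ on loop rotation, we have $c=\pm1$.
\end{proof}

\subsection{Proof of the determinant formula}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
\emph{Step 1: an irrational flow.} Choose $\xi\in\ft$ very close to $\sigma$, such that no nonzero character vanishes on $\xi$. For $j=r-1$ and $j=r$, the segment from $(j+\epsilon)\sigma$ to $(j+2\epsilon)\xi$ consists of increasing admissible slopes. By Lemma~\ref{lem:filtration}, we may replace $\varphi_r$ with the continuation map from $(r-1+2\epsilon)f_\xi$ to $(r+2\epsilon)f_\xi$.

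For this map, $H^1$ is a convex function of $\rho=Rf_\xi$ on the end. This is the radial coordinate of the contact form $\eta/f_\xi$, whose Reeb flow is $e^{t\xi}$. That flow is dense in $T$, so its closed orbits are exactly the covers of one-dimensional $T$-orbits. Only finitely many characters $w_O$ occur. So for $\xi$ close to $\sigma$, the outer orbits correspond to the circular orbits with period in $(r-1,r]$. They form the closed manifolds $\operatorname{Fix}(e^{\tau\xi})$, and their return maps are unitary.

In case (1), these manifolds are circles, so the orbits are nondegenerate. A unitary map without the eigenvalue $1$ has $\det(1-\Phi)>0$. Hence every orbit is good, and every $e_0$ is even.

In case (2), choose a $T$-invariant function $b$ on $\Sigma$ which induces a Morse function on each orbifold $Z$. Near the outer orbits, replace $\rho$ with $(1+\delta b)\rho$ for small $\delta>0$. This is the usual Morse--Bott perturbation \cite{Bou}. The outer orbits become nondegenerate, and they are the critical points of $b$ on the $Z$.

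\emph{Step 2: injectivity.} Let $Q_N$ be the cohomology of the quotient complex in Lemma~\ref{lem:filtration} for $Y=Y_N$. By Lemma~\ref{lem:local}, the pro-module $(Q_N)$ is killed by the product $\Pi$ of the $\chi_\gamma$. But $\Pi$ is a monomorphism on the free pro-module $(P_{r-1}\otimes\cA_N)$. So the connecting map vanishes, and
\[
0\to(P_{r-1}\otimes\cA_N)\to(P_r\otimes\cA_N)\to(Q_N)\to0
\]
is exact. The first system has surjective transition maps, so the sequence stays exact in the limit. Thus $\varphi_r$ is injective, and its cokernel $\varprojlim Q_N$ is killed by $\Pi$.

\emph{Step 3: case \textup{(1)}.} All the local pro-modules are even, so the connecting maps between them vanish. Hence $(Q_N)$ is an iterated extension of the systems $(\cA_N/\chi_\gamma)$. These have surjective transition maps, so the cokernel of $\varphi_r$ is an iterated extension of the modules $\cA/\chi_\gamma$. In particular, $\varphi_r$ is an isomorphism on the odd part.

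The cokernel therefore has a square triangular presentation with diagonal entries $\chi_\gamma$. The zeroth Fitting ideal does not depend on the presentation, so $(d_r)=(\prod\chi_\gamma)$. Both generators are non-zero-divisors, so they differ by a unit. Since $SH^*_\hT(M)=\varinjlim P_r$ and $d_rP_r\subset\varphi_r(P_{r-1})$, the statement about denominators follows.

\emph{Step 4: case \textup{(2)}.} Over $\Q$, the ring $\cA$ is a domain in which each nonzero linear form is prime. By Step~2, the determinants on the even and odd parts divide a power of $\Pi$. So each is a unit times a product of the $\chi_\gamma$.

To find the exponents, tensor the groups over $Y_N$ with the fraction field of $\Lambda$, keeping only the parity of the grading. All the groups become finite-dimensional, so the long exact sequences of the filtration stay exact in the limit. Localise at a linear form $\chi$, and use the additivity of length over this discrete valuation ring. The exponent of $\chi$ in $d_r$ is then the sum of $(-1)^{|e_0|}$ over the good orbits $\gamma$ with $\chi_\gamma$ proportional to $\chi$.

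It remains to show that the good orbits in $Z$ contribute $e(Z)$ to this sum. Let $\gamma$ be a critical point of $b$ of multiplicity $m$. Let $U$ be the unperturbed return map of the underlying simple orbit. It is unitary and preserves the Hessian of $b$. The tangent space of $Z$ at $\gamma$ is $\ker(U^m-1)$, and $U$ generates the isotropy group.

The perturbed return map of the $j$-fold cover is $U^j$ times the short-time Hamiltonian flow of the Hessian. So for $j=1$ and $j=m$, the sign of $\det(1-\Phi)$ is $(-1)^{i_j}$, where $i_j$ is the index of the Hessian on $\ker(U^j-1)$. In particular $(-1)^{|e_0|}=(-1)^{i_m}$. Moreover, $(-1)^{i_m-i_1}$ is the determinant of $U$ on the negative subspace of $\ker(U^m-1)$. Therefore $\gamma$ is good exactly when its isotropy group preserves the orientation of that subspace. These are the critical points which contribute to the rational Morse theory of the orbifold $Z$ \cite{LT}, each in its index $i_m$. Their signed count is $e(Z)$.
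\end{proof}

\subsection{Examples}

For $\mathcal O_{\mathbb P^1}(-1)$ with its two-dimensional torus, $\Sigma=S^3$ has two one-dimensional orbits. In the coordinates of \cite[Section~5.6]{LJ}, their characters are $y_2$ and $y_2-y_1$. For the fibre rotation, Theorem~\ref{thm:det}(1) gives $d_r=(y_2-rz)(y_2-y_1-rz)$, which is the value computed there.

Now take a negative line bundle over any closed base $S$ whose total space satisfies (N), and let $T=S^1$ rotate the fibres with character $y$. Every Reeb orbit is circular, and those with period in $(r-1,r]$ form one copy of $S$. Theorem~\ref{thm:det}(2) gives $d_r=(y-rz)^{e(S)}$.

\end{document}
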